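\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\s{\mathbf{s}}
\def\M{\mathbf{M}}
\def\bom{\boldsymbol{\omega}}
\def\eps{\epsilon}
\def\ee{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\minimize}{minimize}

\title{Sharp measurement conditions for uniform recovery\\ from multilevel binary samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

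\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many multilevel random Walsh samples are needed for the stable, uniform recovery of functions whose Daubechies wavelet coefficients are sparse in levels. If level $l$ has $n_l$ coefficients, at most $s_l$ of them nonzero, and the failure probability is $\eps$, the answer is
\[
\sum_{l=1}^r\min\bigl\{n_l,\ s_l\bigl(\log(2s_l)\log(\ee n_l/s_l)+\log(\eps^{-1})\bigr)\bigr\}.
\]
This many samples suffice for weighted $\ell^1$ minimization, and no stable decoder succeeds with fewer. The result covers all local sparsities and any number of vanishing moments, including the case of two, which Adcock, Antun and Hansen left open. At fixed failure probability it removes a factor $r^2$ and two further logarithms from their sample count. We also improve their guarantees for arbitrary isometries of $\ell^2(\N)$.
\end{abstract}

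\paragraph*{Keywords:} compressed sensing, sparsity in levels, multilevel sampling, Walsh functions, wavelets, sample complexity

\paragraph*{Mathematics Subject Classification (2020):} 94A20, 42C10, 42C40, 60B20

\section{Introduction}

Many optical devices measure a signal by integrating it against patterns that take two values. The Walsh functions are the standard family of such patterns, and wavelets are the standard basis for the reconstruction. These two bases are coherent, so frequencies chosen uniformly at random give poor results. The remedy proposed in \cite{AHPR} is to assign a separate sparsity to each wavelet scale and a separate number of random samples to each frequency band. One then has to decide how many samples each band should receive.

We study this question for \emph{uniform} recovery, where one draw of the samples must work for all signals. The finite-dimensional theory is due to Bastounis and Hansen \cite{BH} and Li and Adcock \cite{LA}. Adcock, Antun and Hansen \cite{AAH} extended it to functions and obtained the first guarantees for Walsh sampling with wavelets, using level-dependent weights as in \cite{TG}. With $r$ levels, total sparsity $s$, sampling bandwidth $N$ and fixed failure probability, their main theorem asks for a total of
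\begin{equation}\label{eq:oldtotal}
m\gtrsim r^2\, s\,\log(2m)\log(2N)\log^2(2s)
\end{equation}
samples. Later work has addressed nonuniform recovery \cite{TH}, approximation rates \cite{ABK1} and thresholding algorithms \cite{ABK2}.

\subsection{Main results}

Our first aim is to find the correct sample count for Walsh sampling with wavelets. Let $n_l$ be the size and $s_l$ the sparsity of level $l$, and put
\begin{equation}\label{eq:h}
h_l=\min\bigl\{n_l,\ s_l\bigl(\log(2s_l)\log(\ee n_l/s_l)+\log(\eps^{-1})\bigr)\bigr\}.
\end{equation}
Theorem \ref{thm:main} shows that weighted $\ell^1$ minimization gives uniform recovery, with probability $1-\eps$, if each band $k$ is either fully sampled or receives
\[
m_k\gtrsim\sum_{l=1}^r2^{-\alpha|k-l|}h_l
\]
samples. Here $\alpha<1$ is arbitrary. The total is of order $\sum_lh_l$, which is $O(s\log(2s)\log(2N))$ for fixed $\eps$. Theorem \ref{thm:lower} shows that, for every $l$, any stable decoder needs at least a constant multiple of $h_l$ samples from a bounded number of bands around $l$. The total is therefore sharp simultaneously in $r$, in the local sparsities and in $\eps$. Both theorems hold for every Daubechies wavelet. This requires the local coherence estimate for two vanishing moments, whose validity was questioned in \cite[Sec.~6.5]{AAH}.

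Our second aim is to improve the theory for general isometries. For a fixed isometry constant, Theorem \ref{thm:gripl} removes a factor $r\log^2(2s)$ from the leading term of the condition for restricted isometry in levels in \cite{LA,AAH}. Theorem \ref{thm:general} gives a recovery guarantee in which neither the measurement condition nor the error bound contains a factor of $r$.

Section \ref{sec:prev} reviews earlier work, including the recent sharp result of Burstein, Iosevich and Krause \cite{BIK} for a single level, on whose method we build. Section \ref{sec:general} treats general isometries and Section \ref{sec:walsh} treats Walsh sampling. The proofs are in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Sparsity in levels and multilevel sampling}\label{sec:prev}

\subsection{Notation}

We regard $\C^M$ as a subspace of $\ell^2(\N)$. We write $P_M$ for the projection onto it, $P_M^\perp=I-P_M$ and $P^a_b=P_b-P_a$. Logarithms are natural. The notation $X\lesssim Y$ means $X\le CY$, where $C$ is absolute unless stated otherwise.

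Fix \emph{sparsity levels} $0=M_0<\dots<M_r=M$ and integer \emph{local sparsities} $1\le s_l\le n_l:=M_l-M_{l-1}$, with sum $s$. Put
\[
x_{[l]}=P^{M_{l-1}}_{M_l}x,\qquad\lambda_l=\log(\ee n_l/s_l).
\]
The set $\Sigma_{\s,\M}$ consists of those $x\in\C^M$ for which each $x_{[l]}$ has at most $s_l$ nonzero entries. Given a weight $\omega_{r+1}>0$, we use the norms
\[
\|x\|_{1,\bom}=\sum_{l=1}^r\frac{\|x_{[l]}\|_1}{\sqrt{s_l}}+\omega_{r+1}\|P_M^\perp x\|_1,
\qquad
\|x\|_{\s}=\Bigl(\sum_{l=1}^r\frac{\|x_{[l]}\|_1^2}{s_l}\Bigr)^{1/2}.
\]
The first is defined on $\C^K$ for any $K\ge M$, and the second on $\C^M$.

Let $U$ be an isometry of $\ell^2(\N)$. Fix \emph{sampling levels} $0=N_0<\dots<N_r=N$, and put $\Delta_k=N_k-N_{k-1}$ and $U_k=P^{N_{k-1}}_{N_k}U$. The \emph{local coherence} $\mu_{k,l}$ is the largest squared modulus of an entry of $U_kP^{M_{l-1}}_{M_l}$. We say that $U$ has the \emph{balancing property} with constant $\theta\in(0,1]$ if
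\begin{equation}\label{eq:bal}
\|P_NUv\|_2^2\ge\theta\|v\|_2^2,\qquad v\in\C^M .
\end{equation}

A \emph{multilevel random sampling scheme} is specified by integers $1\le m_k\le\Delta_k$. If $m_k=\Delta_k$, level $k$ is \emph{saturated} and each of its rows is taken once. Otherwise $m_k$ of its rows are drawn uniformly with replacement. All draws are independent, and $\tilde m$ denotes their total number. Let $H_k$ consist of the rows taken from level $k$, multiplied by $\sqrt{\Delta_k/m_k}$, and let $H$ be obtained by stacking $H_1,\dots,H_r$. Then $\E\|H_kv\|_2^2=\|U_kv\|_2^2$. The data are
\[
y=Hx+e,\qquad x\in\ell^2(\N),
\]
where $e$ is an arbitrary noise vector.

\subsection{Known guarantees}

The decoder of \cite{AAH} is
\begin{equation}\label{eq:bp}
\minimize_{z\in\C^K}\ \|z\|_{1,\bom}\quad\text{subject to}\quad\|Hz-y\|_2\le\eta .
\end{equation}
Throughout, $K\ge M$ and $\eta\ge\|e+HP_K^\perp x\|_2$. We let $\hat x$ denote any minimizer and write $\sigma(x)=\min_{z\in\Sigma_{\s,\M}}\|P_Kx-z\|_{1,\bom}$.

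\begin{theorem}[{\cite[Cor.~3.7]{AAH}}]\label{thm:old}
Assume \eqref{eq:bal}. Suppose that the first $r_0$ levels are saturated, that the others satisfy
\[
m_k\gtrsim\theta^{-2}\,r\,\Delta_k\Bigl(\sum_{l=1}^r\mu_{k,l}s_l\Bigr)\bigl(r\log(2\tilde m)\log(2N)\log^2(2s)+\log(\eps^{-1})\bigr),
\]
and that $\omega_{r+1}\ge\sqrt r/(3+3r^{1/4})+2\sqrt{2r/\theta}\,\|HP^M_K\|_{1\to2}$. Then, with probability at least $1-\eps$,
\[
\|P_Kx-\hat x\|_{1,\bom}\lesssim\sigma(x)+\sqrt{r/\theta}\,\eta,\qquad
\|P_Kx-\hat x\|_2\lesssim r^{-1/4}\bigl(\sigma(x)+\sqrt{r/\theta}\,\eta\bigr).
\]
\end{theorem}

The main result of that paper \cite[Thm.~4.8]{AAH} is the special case of Walsh sampling and wavelets with $\nu\ge3$ vanishing moments, for which $\Delta_k\mu_{k,l}=O(2^{-|k-l|})$. Summing over $k$ gives \eqref{eq:oldtotal}.

More is known for a single level. For an $N\times N$ unitary matrix with entries of modulus $N^{-1/2}$, the work of Bourgain \cite{Bo} and Haviv and Regev \cite{HR} led to the restricted isometry property with $O(s\log^2s\log N)$ random rows. See \cite{BDJR} for bounded Riesz systems. Burstein, Iosevich and Krause \cite{BIK} recently reduced this to $O(s\log(2s)\log(2\ee N/s))$. That matches the lower bound for Hadamard matrices of B{\l}asiok, Lopatto, Luh, Marcinek and Rao \cite{BLLMR}, which was proved when $s$ and $N/s$ both exceed a power of $\log N$.

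\subsection{Shortcomings}

One factor of $r$ in Theorem \ref{thm:old} comes from the probabilistic estimate of \cite{LA}. The other comes from passing from restricted isometry to the decoder \eqref{eq:bp}. The algorithms of \cite{ABK2} avoid the second loss, but they assume restricted isometry in levels and so do not address the first.

The results of \cite{BIK,BLLMR} can be applied to the Haar wavelet, since $U$ then splits into Hadamard blocks. For other wavelets each band sees many scales and the entries of $U$ vary widely in size. Moreover, coarse scales are usually dense, and a sharp count cannot afford a logarithmic factor for their effect on the finer bands. Finally, the coherence estimate of \cite{AAH} rests on Lipschitz continuity of the wavelet, which fails for $\nu=2$.

\section{Improved guarantees for general isometries}\label{sec:general}

\subsection{Setup}

In this section $U$ is any isometry satisfying \eqref{eq:bal}, $0<\eps<1$, and $C$ is a sufficiently large absolute constant. For each unsaturated level put
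\[
Q_k=\theta^{-1}\Delta_k\sum_{l=1}^r\mu_{k,l}s_l\bigl(\lambda_l\log(2\tilde m)+\log(\eps^{-1})\bigr).
\]

Besides \eqref{eq:bp} we consider a decoder that needs neither $K$ nor $\eta$. Let $\mathcal T$ retain $s_l$ entries of largest modulus in each level and set the others to zero, as in \cite{ABK2}. Starting from $z^0=0$, solve the convex problems
\begin{equation}\label{eq:iter}
z^{i+1}\in\argmin_{z\in\C^M}\ \|z-\mathcal Tz^i\|_{\s}+60\,\theta^{-1/2}\|Hz-y\|_2 .
\end{equation}
With $\tau(x)=\min_{z\in\Sigma_{\s,\M}}\|P_Mx-z\|_{\s}\le\sigma(x)$, the error bound we shall prove is
\begin{equation}\label{eq:itererr}
\|P_Mx-z^i\|_2\le2^{-i}\|x\|_2+\tfrac13\tau(x)+20\,\theta^{-1/2}\|e+HP_M^\perp x\|_2,\qquad i\ge0 .
\end{equation}

\subsection{Sufficient condition for the G-RIPL}

The following inequality is the $G$-adjusted restricted isometry property in levels (G-RIPL) of \cite{AAH}, for $G=(P_MU^*P_NUP_M)^{1/2}$.

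\begin{theorem}\label{thm:gripl}
Let $0<\delta<1$, and suppose that $m_k\ge C\delta^{-2}\log(2/\delta)Q_k$ for every unsaturated level. Then, with probability at least $1-\eps$,
\[
(1-\delta)\|Gv\|_2^2\le\|Hv\|_2^2\le(1+\delta)\|Gv\|_2^2,\qquad v\in\Sigma_{\s,\M}.
\]
\end{theorem}

\subsection{Overall recovery guarantee}

\begin{theorem}\label{thm:general}
Each conclusion below holds with probability at least $1-\eps$, simultaneously for all $x$ and $e$.
\begin{enumerate}[(i)]
\item If $m_k\ge CQ_k$ for every unsaturated level, then \eqref{eq:itererr} holds.
\item If $m_k\ge CrQ_k$ for every unsaturated level and $\omega_{r+1}\ge2\sqrt{2r/\theta}\,\|HP^M_K\|_{1\to2}$, then
\begin{align*}
\|P_Kx-\hat x\|_{1,\bom}&\le10\sigma(x)+16\sqrt{2r/\theta}\,\eta,\\
\|P_M(x-\hat x)\|_2&\le5\sigma(x)/\sqrt r+10\sqrt{2/\theta}\,\eta .
\end{align*}
\end{enumerate}
\end{theorem}

Since $\|P_M^\perp v\|_2\le\|v\|_{1,\bom}/\omega_{r+1}$, part (ii) implies both bounds of Theorem \ref{thm:old}. The leading term of its measurement condition is smaller by a factor of order at least $\theta^{-1}r\log^2(2s)$.

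\section{Sharp guarantees for Walsh sampling with wavelet reconstruction}\label{sec:walsh}

\subsection{Walsh functions and wavelets}

Write $n=\sum_{i\ge1}n^{(i)}2^{i-1}$ and $y=\sum_{i\ge1}y^{(i)}2^{-i}$ for the binary expansions of an integer $n\ge0$ and of $y\in[0,1)$, the latter finite when possible. The Walsh function of frequency $n$ is
\[
w_n(y)=(-1)^{\sum_i(n^{(i)}+n^{(i+1)})y^{(i)}} .
\]
Let $\phi$ and $\psi$ be an orthonormal Daubechies scaling function and wavelet with $\nu\ge1$ vanishing moments and support $[-\nu+1,\nu]$. Put $\psi_{j,t}=2^{j/2}\psi(2^j\cdot-t)$, and define $\phi_{j,t}$ likewise. On $[0,1)$ we use either the periodized basis or the boundary-corrected basis of \cite{CDV}. The coarsest scale $J_0\ge0$ satisfies $2^{J_0}\ge2\nu$ if $\nu\ge2$. The scaling functions are listed first, followed by the wavelets in order of scale.

From now on, the columns of $U$ are the Walsh coefficient sequences of these basis functions. As in \cite{AAH}, we fix an integer $q\ge0$ and take
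\[
M_l=2^{J_0+l}\quad(l\ge1),\qquad N_k=M_k\quad(k<r),\qquad N_r=2^qM_r .
\]
Let $\Pi_l=P^{M_{l-1}}_{M_l}$ for all $l\ge1$.

\subsection{Recovery guarantees}

\begin{proposition}\label{prop:coh}
For every $\nu\ge1$, with constants depending only on $\nu$,
\begin{align}
\mu_{k,l}&\lesssim2^{-J_0-k}\,2^{-|k-l|},&&1\le k,l\le r,\label{eq:coh}\\
\|\Pi_kU\Pi_l\|_2^2&\lesssim2^{-|k-l|},&&k,l\ge1.\label{eq:block}
\end{align}
\end{proposition}

For $\nu\ne2$, estimate \eqref{eq:coh} is in \cite{AAH}. Summing \eqref{eq:block} gives $\|U_k\Pi_l\|_2^2\lesssim2^{-|k-l|}$ for $k,l\le r$, and also $\|P_N^\perp UP_M\|_2^2\lesssim2^{-q}$. Hence \eqref{eq:bal} holds with $\theta=1/2$ for some $q$ depending only on $\nu$, as is known from \cite{HT}.

We can now state the main theorem. Recall that $h_l$ is defined in \eqref{eq:h}.

\begin{theorem}\label{thm:main}
Let $\nu\ge1$ and $0<\alpha,\eps<1$, and assume \eqref{eq:bal}. There is a constant $C_0$, depending only on $\nu$, $q$, $\theta$ and $\alpha$, with the following property. Suppose that every unsaturated level satisfies
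\begin{equation}\label{eq:main}
m_k\ge C_0\sum_{l=1}^r2^{-\alpha|k-l|}h_l .
\end{equation}
Then, with probability at least $1-\eps$, the following hold for all $x$ and $e$.
\begin{enumerate}[(i)]
\item If $\omega_{r+1}\ge C_0$, every minimizer of \eqref{eq:bp} satisfies
\[
\max\bigl\{\|P_Kx-\hat x\|_{1,\bom},\ \|P_Kx-\hat x\|_2\bigr\}\le15\sigma(x)+C_0\sqrt r\,\eta .
\]
\item The iterates \eqref{eq:iter} satisfy \eqref{eq:itererr}.
\item $\|z-z'\|_2\le6\,\theta^{-1/2}\|H(z-z')\|_2$ for all $z,z'\in\Sigma_{\s,\M}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The weighted $\ell^1$ bound in (i) has the same order as in Theorem \ref{thm:old}. The $\ell^2$ bound in (i) is larger by a factor $r^{1/4}$, whereas the one in (ii) contains no factor of $r$. Also, \eqref{eq:main} has $\alpha<1$ where \cite{AAH} has $\alpha=1$, which affects the total number of samples only by a constant. Inserting \eqref{eq:coh} in Theorem \ref{thm:general}(ii) gives a variant with $\alpha=1$. Up to constants, that variant improves \cite[Thm.~4.8]{AAH} in every level, with no loss in either error bound.
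\end{remark}

\subsection{Necessity of the measurement condition}

Call $H$ \emph{$\Gamma$-stable} if $\|z-z'\|_2\le\Gamma\|H(z-z')\|_2$ for all $z,z'\in\Sigma_{\s,\M}$. This is necessary for stable recovery by any method. Indeed, suppose that some decoder recovers every element of $\Sigma_{\s,\M}$ to within $\Gamma\eta$ whenever $\|e\|_2\le\eta$. Applying it to $y=H(z+z')/2$ with $\eta=\|H(z-z')\|_2/2$ shows that $H$ is $\Gamma$-stable.

\begin{theorem}\label{thm:lower}
Let $\nu\ge1$, $\Gamma\ge1$ and $0<\eps\le1/2$. There are constants $c=c(\nu)>0$ and $D=D(\nu,\Gamma)$ such that, if $H$ is $\Gamma$-stable with probability at least $1-\eps$, then
\[
\sum_{k:\,|k-l|\le D}m_k\ge c\,h_l,\qquad l=1,\dots,r .
\]
\end{theorem}

Summing this bound over $l$, and \eqref{eq:main} over $k$, gives the following.

\begin{corollary}
Assume \eqref{eq:bal}, and let $\Gamma\ge6\,\theta^{-1/2}$ and $0<\eps\le1/2$. The least value of $m_1+\dots+m_r$ for which $H$ is $\Gamma$-stable with probability at least $1-\eps$ is comparable to $\sum_lh_l$. The constants depend only on $\nu$, $q$, $\theta$ and $\Gamma$.
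\end{corollary}

The lower bound concerns multilevel random sampling. We make no claim about sets of frequencies constructed in other ways.

\section{Proof of results in Section \ref{sec:general}}\label{sec:proof1}

We first prove a deviation inequality for independent rows, and then two deterministic lemmas about the decoders.

\subsection{A deviation inequality in levels}

\begin{proposition}\label{prop:dev}
Let $a_1,\dots,a_m$ be independent random vectors in $\C^M$, each taking finitely many values. Let $0<b\le B$, and suppose that always
\[
\sum_ls_l\|(a_i)_{[l]}\|_\infty^2\le b^2,\qquad\sum_ls_l\lambda_l\|(a_i)_{[l]}\|_\infty^2\le B^2 .
\]
Put $S(x)=\sum_i|\langle a_i,x\rangle|^2$, and let $0<\delta,\eps<1$ and $\ell\ge1$. With probability at least $1-\eps$, every $x\in\C^M$ satisfies
\[
|S(x)-\E S(x)|\le\delta\,\E S(x)+\frac{C\log(2/\delta)}{\delta}\bigl(B^2\ell+b^2m\ee^{-\ell}+b^2\log(\eps^{-1})\bigr)\bigl(\|x\|_{\s}^2+\|x\|_2^2\bigr).
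\]
\end{proposition}

The central idea of the proof is due to Burstein, Iosevich and Krause \cite{BIK,BIK2}: one approximation is corrected through all scales of accuracy, a single potential pays for all corrections, and the records of corrections are counted. The use of mistake bounds for covering numbers appears earlier in \cite{Zh}, and approximation of each coordinate to a fixed relative accuracy in \cite{Bo,HR}. We use a potential that is additive over the sparsity levels, which is why no factor of $r$ appears.

\begin{proof}
Write $(\xi,x)=\operatorname{Re}\langle\xi,x\rangle$. Since $|\langle a,x\rangle|^2=(a,x)^2+(\mathrm ia,x)^2$, it suffices to treat $S(x)=\sum_i(a_i,x)^2$ with failure probability $\eps/2$. By homogeneity we may restrict $x$ to
\[
T=\{x:\|x\|_{\s}^2+\|x\|_2^2\le1\}.
\]
On $T$ we have $|(a_i,x)|\le b$. In Steps 1--4 the vectors $a_i$ are fixed.

\emph{Step 1: the potential.} Put $q_l=2\lambda_l\ge2$, $c_l=s_l^{1-2/q_l}$ and
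\[
\Psi(\xi)=\tfrac12\sum_lc_l\|\xi_{[l]}\|_{q_l}^2 .
\]
For $p\ge2$ the function $\frac12\|\xi\|_p^2$ is continuously differentiable, with gradient zero at the origin. Elsewhere its second derivative in the direction $a$ is at most
\[
(p-1)\|\xi\|_p^{2-p}\sum_n|\xi_n|^{p-2}|a_n|^2\le(p-1)\|a\|_p^2 .
\]
Since $c_ln_l^{2/q_l}=s_l(n_l/s_l)^{1/\lambda_l}\le\ee s_l$, we have $\sum_lc_lq_l\|(a_i)_{[l]}\|_{q_l}^2\le2\ee B^2$. Therefore
\begin{equation}\label{eq:smooth}
\Psi(\xi+ta_i)\le\Psi(\xi)+t(\nabla\Psi(\xi),a_i)+3B^2t^2,\qquad t\in\R .
\end{equation}
If $q_l'$ is the exponent conjugate to $q_l$, interpolation gives
\[
c_l^{-1}\|x_{[l]}\|_{q_l'}^2\le\bigl(\|x_{[l]}\|_1^2/s_l\bigr)^{1-2/q_l}\bigl(\|x_{[l]}\|_2^2\bigr)^{2/q_l}\le\|x_{[l]}\|_1^2/s_l+\|x_{[l]}\|_2^2 .
\]
By the inequalities of H\"older and Young, for $x\in T$ the function
\[
\Phi_x(\xi)=\tfrac12+\Psi(\xi)-(\xi,x)
\]
is nonnegative. Also $\Phi_x(0)=1/2$.

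\emph{Step 2: descent.} Fix $x\in T$, and put $y_i=(a_i,x)$ and $t_j=2^{-j}b$. Start from $\xi=0$ and carry out stages $j=1,2,\dots$, never resetting $\xi$. In stage $j$, as long as some $i$ has $|(a_i,x-\nabla\Psi(\xi))|>t_j$, add $\pm t_ja_i/(6B^2)$ to $\xi$, with the sign of that inner product. By \eqref{eq:smooth}, each update lowers $\Phi_x$ by at least $t_j^2/(12B^2)$. Hence every stage ends. Let $u^j\in\Z^m$ record the signed number of updates made with each $a_i$ in stage $j$. Then
\begin{equation}\label{eq:budget}
\sum_{j\ge1}t_j^2\|u^j\|_1\le6B^2 .
\end{equation}
Let $y^j_i$ be the value of $(a_i,\nabla\Psi(\xi))$ at the end of stage $j$, and let $y^0=0$. Then $\|y-y^j\|_\infty\le t_j$ for $j\ge0$. Moreover, $y^j$ depends on $x$ only through the word $(u^1,\dots,u^j)$.

\emph{Step 3: decomposing the squares.} Put $\gamma=\delta/3$ and $g=\lceil\log_2(6/\gamma)\rceil$. Let $j_i$ be the first $j$ with $|y_i^j|>2t_j$. It is infinite exactly when $y_i=0$, and otherwise $t_{j_i}<|y_i|\le6t_{j_i}$. Define
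\[
d_i^j=\begin{cases}(y_i^j)^2,&j=j_i,\\ (y_i^j)^2-(y_i^{j-1})^2,&j_i<j\le j_i+g,\\ 0,&\text{otherwise.}\end{cases}
\]
The vector $d^j$ is again determined by $(u^1,\dots,u^j)$. We have $|y_i^j|\le2|y_i|$ for $j\ge j_i$, as well as $|y_i^{j_i}|\le7t_{j_i}$ and $|y_i^j-y_i^{j-1}|\le3t_j$. Thus $|d_i^j|\le14t_j|y_i|$. Since the sum over $j$ telescopes, we obtain
\begin{equation}\label{eq:decomp}
\sum_j\frac{\|d^j\|_2^2}{t_j^2}\le196(g+1)\|y\|_2^2,\qquad
\Bigl|y_i^2-\sum_jd_i^j\Bigr|\le3\cdot2^{-g}y_i^2\le\frac\gamma2y_i^2 .
\end{equation}

\emph{Step 4: a union bound.} Assign to a word $(u^1,\dots,u^j)$ the cost
\[
L_j=\sum_{n\le j}\bigl(\ell\|u^n\|_1+4m\ee^{-\ell}+1\bigr).
\]
We have
\[
\sum_{u\in\Z^m}\ee^{-\ell\|u\|_1}=\Bigl(1+\frac{2\ee^{-\ell}}{1-\ee^{-\ell}}\Bigr)^m\le\exp(4m\ee^{-\ell}),
\]
so the sum of $\ee^{-L_j}$ over all words of all lengths is at most $\sum_{j\ge1}\ee^{-j}<1$. Let $\varepsilon_i$ be independent random signs and let $p\ge0$. By Hoeffding's inequality, with probability at least $1-\ee^{-p}$,
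\[
\sum_i\varepsilon_id_i^j\le\|d^j\|_2\sqrt{2(L_j+p)}\qquad\text{for all }x\in T\text{ and }j\ge1 .
\]
Put $R=B^2\ell+b^2m\ee^{-\ell}$. Since $\sum_{j\ge n}t_j^2=\frac43t_n^2$, inequality \eqref{eq:budget} gives $\sum_jt_j^2(L_j+p)\le9R+b^2p$. On the above event, \eqref{eq:decomp} and the Cauchy--Schwarz inequality give
\[
\sum_i\varepsilon_iy_i^2\le\frac\gamma2\|y\|_2^2+14\|y\|_2\sqrt{2(g+1)(9R+b^2p)}
\le\gamma\|y\|_2^2+\frac{Cg}{\gamma}(R+b^2p).
\]
Let $W=\sup_{x\in T}\sum_i(\varepsilon_i-\gamma)(a_i,x)^2$, which is nonnegative. Integrating the tail bound yields
\begin{equation}\label{eq:W}
\|W\|_{L^p}\lesssim\gamma^{-1}g\,(R+b^2p),\qquad p\ge1 .
\end{equation}
This is uniform in the $a_i$, so it remains true when they are random.

\emph{Step 5: symmetrization.} Let
\[
Y_\pm=\sup_T\bigl[\pm(S-\E S)-\gamma(S+\E S)\bigr]\ge0,
\]
and let $S'$ be formed from independent copies $a_i'$ of the $a_i$. By Jensen's inequality, $\|Y_\pm\|_{L^p}$ is at most the $L^p$ norm of $\sup_T[\pm(S-S')-\gamma(S+S')]$. Exchanging $a_i$ and $a_i'$ at random shows that this supremum has the law of
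\[
\sup_{x\in T}\sum_i\bigl[(\varepsilon_i-\gamma)(a_i,x)^2+(-\varepsilon_i-\gamma)(a_i',x)^2\bigr].
\]
Hence $\|Y_\pm\|_{L^p}\le2\|W\|_{L^p}$. Take $p=\log(4/\eps)$. By Markov's inequality, $Y:=\max(Y_+,Y_-)\le2\ee\|W\|_{L^p}$ with probability at least $1-\eps/2$. Finally, $|S-\E S|\le\gamma|S-\E S|+2\gamma\E S+Y$ on $T$, so $|S-\E S|\le\delta\E S+\frac32Y$. Now apply \eqref{eq:W}.
\end{proof}

\subsection{Error bounds for the two decoders}

\begin{lemma}\label{lem:iter}
The bound \eqref{eq:itererr} holds for all $x$ and $e$ provided that
\begin{equation}\label{eq:re}
12\|v\|_2\le\|v\|_{\s}+60\,\theta^{-1/2}\|Hv\|_2,\qquad v\in\C^M .
\end{equation}
\end{lemma}

\begin{proof}
By absorbing $HP_M^\perp x$ into $e$, we may assume $x\in\C^M$. Let $z\in\C^M$, and let $I$ and $I'$ be the sets of $s_l$ indices in level $l$ that $\mathcal T$ retains from $x$ and from $z$. Since $\|z_{I\setminus I'}\|_1\le\|z_{I'\setminus I}\|_1$, we have $\|x_{I\setminus I'}\|_1-\|x_{I'\setminus I}\|_1\le\|(x-z)_{I\triangle I'}\|_1$. Therefore
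\[
\|(x-\mathcal Tz)_{[l]}\|_1\le\|(x-\mathcal Tx)_{[l]}\|_1+\|(x-z)_{I'}\|_1+\|(x-z)_{I\triangle I'}\|_1 .
\]
It follows that $\|x-\mathcal Tz\|_{\s}\le\tau(x)+3\|x-z\|_2$.

Let $F$ be the objective in \eqref{eq:iter}. By \eqref{eq:re} and the triangle inequality,
\[
12\|x-z^{i+1}\|_2\le F(x)+F(z^{i+1})\le2F(x)\le2\tau(x)+6\|x-z^i\|_2+120\,\theta^{-1/2}\|e\|_2 .
\]
Induction on $i$ completes the proof.
\end{proof}

The next lemma is the usual null space argument, in a form close to that of \cite[Sec.~5]{AAH}.

\begin{lemma}\label{lem:bp}
Let $\gamma>0$, and suppose that every $v\in\C^K$ satisfies
\begin{equation}\label{eq:nsp}
\sum_{l=1}^r\|v_{[l]}\|_2\le\mathcal R(v):=\tfrac14\|P_Mv\|_{1,\bom}+\tfrac12\|P_M^\perp v\|_{1,\bom}+\gamma\|Hv\|_2 .
\end{equation}
Then $v=P_Kx-\hat x$ satisfies $\|v\|_{1,\bom}\le10\sigma(x)+16\gamma\eta$ and $\mathcal R(v)\le5\sigma(x)+10\gamma\eta$.
\end{lemma}

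\begin{proof}
Let $\Theta$ be the set of indices that $\mathcal T$ retains from $P_Mx$. Since $P_Kx$ is feasible and $\hat x$ is a minimizer, $\|Hv\|_2\le2\eta$ and $\|v_{\Theta^c}\|_{1,\bom}\le\|v_\Theta\|_{1,\bom}+2\sigma(x)$. By the Cauchy--Schwarz inequality and \eqref{eq:nsp},
\[
\|v_\Theta\|_{1,\bom}\le\tfrac14\|v_\Theta\|_{1,\bom}+\tfrac12\|v_{\Theta^c}\|_{1,\bom}+2\gamma\eta\le\tfrac34\|v_\Theta\|_{1,\bom}+\sigma(x)+2\gamma\eta .
\]
So $\|v_\Theta\|_{1,\bom}\le4\sigma(x)+8\gamma\eta$, which gives the first bound. The second follows from $\mathcal R(v)\le\frac12\|v\|_{1,\bom}+2\gamma\eta$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:gripl} and \ref{thm:general}}

Let $0<\rho,\delta'<1$, and suppose that $m_k\ge C\rho^{-2}(\delta')^{-2}\log(2/\delta')Q_k$ for all unsaturated $k$. Apply Proposition \ref{prop:dev} to the $\tilde m$ random rows of $H$, if there are any, with $\ell=\log(\ee\tilde m)$ and
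\[
b^2=\max_k\frac{\Delta_k}{m_k}\sum_l\mu_{k,l}s_l,\qquad B^2=\max_k\frac{\Delta_k}{m_k}\sum_l\mu_{k,l}s_l\lambda_l .
\]
The maxima are over unsaturated levels. If $b=0$, these rows vanish on $\C^M$ and there is nothing to estimate. The saturated levels are deterministic, and $\E\|Hv\|_2^2=\|Gv\|_2^2\ge\theta\|v\|_2^2$ on $\C^M$. Hence, with probability at least $1-\eps$, all $v\in\C^M$ satisfy
\begin{equation}\label{eq:joint}
\bigl|\|Hv\|_2^2-\|Gv\|_2^2\bigr|\le\delta'\|Gv\|_2^2+\delta'\rho^2\theta\bigl(\|v\|_{\s}^2+\|v\|_2^2\bigr).
\end{equation}
On $\Sigma_{\s,\M}$ we have $\|v\|_{\s}\le\|v\|_2$. Taking $\delta'=\delta/2$ and $\rho=1/2$ proves Theorem \ref{thm:gripl}.

With $\delta'=1/4$, inequality \eqref{eq:joint} implies
\[
\|v\|_2\le\rho\|v\|_{\s}+\sqrt{2/\theta}\,\|Hv\|_2,\qquad v\in\C^M .
\]
For $\rho=1/12$ this gives \eqref{eq:re}, and hence Theorem \ref{thm:general}(i). For part (ii), take $\rho=1/(4\sqrt r)$ and $\gamma=\sqrt{2r/\theta}$. Every $v\in\C^K$ then satisfies
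\[
\sum_{l\le r}\|v_{[l]}\|_2\le\sqrt r\,\|P_Mv\|_2\le\tfrac14\|P_Mv\|_{1,\bom}+\gamma\|HP_Mv\|_2\le\mathcal R(v),
\]
where the last step uses the condition on $\omega_{r+1}$. Lemma \ref{lem:bp} gives both bounds. \qed

\section{Proof of results in Section \ref{sec:walsh}}\label{sec:proof2}

Implicit constants in this section may depend on $\nu$.

\subsection{Wavelets and bounded variation}

We replace the H\"older regularity used in \cite{AAH} by bounded variation. The $L^p$ smoothness of scaling functions is a classical subject (see, e.g., \cite{LM}), and we claim no novelty for the next lemma. We include a short proof.

\begin{lemma}\label{lem:bv}
For every $\nu\ge1$, the scaling function $\phi$ has bounded variation.
\end{lemma}

\begin{proof}
This is clear for $\nu=1$. For $\nu\ge3$ the extremal phase scaling function is continuously differentiable \cite[Ch.~7]{Da}. Every other choice of phase has the same $|\hat\phi|$, so it is a compactly supported element of $H^1(\R)$.

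Let $\nu=2$. Up to translation and reflection, $\hat\phi(\xi)=\hat\chi_{[0,1]}(\xi)\prod_{i\ge1}c(\ee^{-\mathrm i\xi/2^i})$, where
\[
c(z)=\frac{1+z}2(a+bz)=\frac{1+z}2-\frac b2(1-z^2),\qquad a=\frac{1+\sqrt3}2,\quad b=\frac{1-\sqrt3}2 .
\]
Let $p_n(z)=\prod_{i=0}^{n-1}c(z^{2^i})$, and let $\|\cdot\|$ denote the sum of the moduli of the coefficients of a polynomial. Since
\[
(1-z)p_n(z)=2^{-n}(1-z^{2^n})\prod_{i=0}^{n-1}(a+bz^{2^i})
\]
and $|a|+|b|=\sqrt3$, we have $\|(1-z)p_n\|\le2(\sqrt3/2)^n$. The identity $p_{n+1}(z)=c(z)p_n(z^2)$ then gives
\[
\|p_{n+1}\|\le\|p_n\|+|b|(\sqrt3/2)^n ,
\]
so $\sup_n\|p_n\|<\infty$. Thus the partial products $p_n(\ee^{-\mathrm i\xi/2^n})$ are Fourier transforms of signed measures on $[0,2]$ with uniformly bounded total variation. If $\mu$ is a weak-$*$ limit point, then $\phi=\chi_{[0,1]}*\mu$, which has bounded variation.
\end{proof}

Let $V_j$ be the span of the first $2^j$ basis functions, for $j\ge J_0$. For both boundary treatments, $V_j$ contains the constants and lies in the span of the restrictions $\phi_{j,t}|_{[0,1)}$, $t\in\Z$. Let $(\varphi_a)$ be an orthonormal basis of the finite-dimensional space spanned by the functions $\phi(\cdot+t)|_{[0,1)}$, $t\in\Z$, extended by zero. The $\varphi_a$ have bounded variation, and every $f\in V_j$ can be written as
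\begin{equation}\label{eq:cells}
f=\sum_a\sum_{t=0}^{2^j-1}c_{a,t}\,2^{j/2}\varphi_a(2^j\cdot-t),\qquad\sum_{a,t}|c_{a,t}|^2=\|f\|_{L^2}^2 .
\end{equation}

Now let $j=J_0+l-1$. Each basis function $f$ of level $l$ lies in $V_{j+1}$ and is supported in an arc of $\R/\Z$ of length $O(2^{-j})$. Any interval of length $2^{-j}$ meets $O(1)$ of these arcs. By \eqref{eq:cells},
\begin{equation}\label{eq:size}
\|f\|_{L^\infty}+\Var f\lesssim2^{j/2},\qquad\|f\|_{L^1}\lesssim2^{-j/2}.
\end{equation}
If $l\ge2$, then $f$ has mean zero.

\subsection{Properties of Walsh functions}

If $2^i\le n<2^{i+1}$, then on each dyadic interval of length $2^{-i}$ the function $w_n$ takes opposite constant values on the two halves. Pairing the halves gives
\begin{equation}\label{eq:decay}
|\langle f,w_n\rangle|\le2^{-i-1}\Var f\le n^{-1}\Var f .
\end{equation}
For $j\ge1$ put $\pi_j(n)=(n^{(i)}+n^{(i+1)})_{i=1}^j\in\F_2^j$, and call this the \emph{class} of $n$. The map $\pi_j$ is a bijection from each block $\{2^ja,\dots,2^j(a+1)-1\}$ onto $\F_2^j$. Identify $t\in\{0,\dots,2^j-1\}$ with the first $j$ binary digits of $2^{-j}t$. The definition of $w_n$ gives
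\begin{equation}\label{eq:char}
w_n(2^{-j}t+y)=(-1)^{\pi_j(n)\cdot t}\,w_n(y),\qquad0\le y<2^{-j}.
\end{equation}

\begin{lemma}\label{lem:class}
Let $j>J_0$ and $f\in V_j$. There is $F\colon\F_2^j\to[0,\infty)$ with $\sum_\pi F(\pi)\lesssim\|f\|_{L^2}^2$ and
\[
|\langle f,w_n\rangle|^2\le(2^j/n)^2F(\pi_j(n)),\qquad n\ge1 .
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:cells} and put $\hat c_a(\pi)=\sum_tc_{a,t}(-1)^{\pi\cdot t}$. By \eqref{eq:char},
\[
\langle f,w_n\rangle=\sum_a\langle2^{j/2}\varphi_a(2^j\cdot),w_n\rangle\,\hat c_a(\pi_j(n)).
\]
The inner products on the right are $O(2^{j/2}/n)$ by \eqref{eq:decay}. Take $F=C2^{-j}\sum_a|\hat c_a|^2$ and use Parseval's identity on $\F_2^j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:coh}}

Put $i=J_0+k-1$ and $j=J_0+l-1$, and let $f$ be a basis function of level $l$. If $k\le l$, we use $|\langle f,w_n\rangle|^2\le\|f\|_{L^1}^2\lesssim2^{-j}$. If $k>l$, all frequencies in sampling level $k$ are at least $2^i$, so $|\langle f,w_n\rangle|^2\lesssim2^{j-2i}$ by \eqref{eq:size} and \eqref{eq:decay}. This proves \eqref{eq:coh}.

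For $k\ge2$, the Walsh functions selected by $\Pi_k$ span the same space as the normalized Haar wavelets $g_I$ on the dyadic intervals $I$ of length $2^{-i}$. For $k=1$, let the $g_I$ instead be the normalized indicators of the dyadic intervals of length $2^{-i-1}$. In both cases $\|\Pi_kU\Pi_l\|_2$ is the norm of the matrix $(\langle f,g_I\rangle)_{I,f}$. It is at most $1$, which settles the case $k=l$.

If $k>l$, then $|\langle f,g_I\rangle|\le2^{-i/2}\Var_If$, and each $I$ meets $O(1)$ supports. So all absolute row and column sums are $O(2^{(j-i)/2})$.

If $k<l$, then $f$ has mean zero. Hence $\langle f,g_I\rangle=0$ unless the supporting arc of $f$ contains a jump of $g_I$, viewed as a function on $\R/\Z$. Each row and column therefore has $O(1)$ nonzero entries, and these are $O(2^{(i-j)/2})$.

In both cases Schur's test gives \eqref{eq:block}. \qed

\subsection{A lower estimate in each sampling level}

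To avoid the factor $r$ in Theorem \ref{thm:general}(ii), we prove a separate estimate in each sampling level. These estimates can then be added in $\ell^1$ as well as in $\ell^2$.

In this subsection and the next, implicit constants may also depend on $q$, $\theta$ and $\alpha$, but not on $C_0$. Put $\beta=(1-\alpha)/4$. Let $l_0$ be the largest $l$ with $h_l=n_l$, or $0$ if there is none. For $v\in\C^M$ write $v'=P_{M_{l_0}}v$ and $v''=v-v'$, and define
\[
b_l(v)=\begin{cases}0,&l<l_0,\\ \|v'\|_2,&l=l_0,\\ \|v_{[l]}\|_1/\sqrt{s_l}+\|v_{[l]}\|_2,&l>l_0.\end{cases}
\]

\begin{lemma}\label{lem:local}
Let $0<\rho<1$, and assume \eqref{eq:main} with $C_0$ sufficiently large in terms of $\nu$, $q$, $\alpha$ and $\rho$. Then, with probability at least $1-\eps$,
\begin{equation}\label{eq:local}
\|U_kv\|_2\le4\|H_kv\|_2+\rho\sum_{l=1}^r2^{-\beta|k-l|}b_l(v),\qquad v\in\C^M,\quad1\le k\le r .
\end{equation}
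\end{lemma}

\begin{proof}
The claim is trivial for saturated levels. Fix an unsaturated $k$. It suffices to prove \eqref{eq:local} for this $k$ with failure probability at most $2\eps_k$, where $\eps_k=2^{-k-1}\eps$.

If $l_0\ge1$, then $2^{q+1}n_k\ge\Delta_k>m_k\ge C_02^{-\alpha|k-l_0|}n_{l_0}$. Since $n_k\le2^{k-l_0+1}n_{l_0}$, this gives $2^{k-l_0+\alpha|k-l_0|}>2^{-q-2}C_0$. For large $C_0$ we conclude that
\begin{equation}\label{eq:gap}
k>l_0\quad\text{and}\quad4^{k-l_0}\gtrsim C_0 .
\end{equation}
If $l_0=0$, then $k>l_0$ holds trivially.

\emph{Step 1: the logarithms.} Write $\vartheta_l=2^{-|k-l|}$, and put
\[
\kappa=\sum_{l>l_0}\vartheta_l^{1-2\beta}s_l\ge1,\qquad\Lambda=\sum_{l>l_0}\vartheta_l^{1-2\beta}s_l\lambda_l .
\]
We claim that
\begin{equation}\label{eq:logs}
\Lambda\log(2\kappa)+\kappa\log(\eps_k^{-1})\lesssim m_k/C_0 .
\end{equation}
Let $p>l_0$ maximize $y_l=\vartheta_l^{1-3\beta}s_l$ over $l>l_0$. Then $\kappa=\sum_{l>l_0}\vartheta_l^\beta y_l\lesssim y_p\le s_p$, so $\log(2\kappa)\lesssim\log(2s_p)$. Next,
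\[
\lambda_l=\lambda_p+\log\frac{n_l}{n_p}+\log\frac{s_p}{s_l}\le\lambda_p+|k-l|+2|k-p|+\log\frac{y_p}{y_l},
\]
and $y_l\log(y_p/y_l)\le y_p$. It follows that $\Lambda\lesssim y_p\lambda_p(1+|k-p|)$. Finally, $k\le p+|k-p|$ and
\[
p\lesssim\log(2\ee n_p)=\log(2s_p)+\lambda_p\lesssim\lambda_p\log(2s_p).
\]
The left side of \eqref{eq:logs} is therefore at most a constant times
\[
y_p(1+|k-p|)\bigl(\lambda_p\log(2s_p)+\log(\eps^{-1})\bigr)\lesssim\vartheta_p^{\alpha}h_p .
\]
Here we used $\alpha=1-4\beta$ and $p>l_0$. Now \eqref{eq:main} gives \eqref{eq:logs}.

\emph{Step 2: discarding rows to control the dense levels.} We construct a matrix $H'$ from $m'$ rows of $U_k$, scaled by $\sqrt{\Delta_k/m'}$, where $m_k/8\le m'\le m_k$. If $l_0=0$, take $H'=H_k$ and note that $v'=0$.

Otherwise put $j=J_0+l_0$. By \eqref{eq:gap}, the classes $\pi_j(n)$ divide sampling level $k$ into $2^j$ equal parts. Let $m'$ be the power of two in $(m_k/8,m_k/4]$, and let $g=\min\{m',2^{j-1}\}$. Extend the draws in level $k$ to an infinite independent sequence. Read it in order and form successive batches of $g$ frequencies, rejecting any draw whose class already occurs in the current batch. The first $m'/g$ batches define $H'$.

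Given the past, each draw is accepted with probability at least $1/2$. By Hoeffding's inequality, these batches are complete within the first $m_k$ draws except with probability $\ee^{-m_k/8}$. By \eqref{eq:logs}, this is at most $\eps_k$ for large $C_0$. When they are complete,
\begin{equation}\label{eq:sub}
\|H'v\|_2\le\sqrt8\,\|H_kv\|_2\quad\text{for all }v .
\end{equation}

Each class occurs at most $m'/g$ times in $H'$. Also $g\gtrsim2^{j-\alpha(k-l_0)}$ by \eqref{eq:main}, and $\Delta_k\lesssim N_{k-1}=2^{j+k-l_0-1}$. Since $v'$ represents a function in $V_j$, Lemma \ref{lem:class} gives
\[
\|H'v'\|_2^2\lesssim\frac{\Delta_k}{g}\Bigl(\frac{2^j}{N_{k-1}}\Bigr)^2\|v'\|_2^2\lesssim2^{-4\beta(k-l_0)}\|v'\|_2^2 .
\]
By \eqref{eq:block}, we also have $\|U_kv'\|_2^2\lesssim2^{-(k-l_0)}\|v'\|_2^2$. In view of \eqref{eq:gap}, for large $C_0$ we obtain
\begin{equation}\label{eq:dense}
\sqrt2\,\|H'v'\|_2+\|U_kv'\|_2\le\rho\,2^{-\beta(k-l_0)}\|v'\|_2 .
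\end{equation}

The rows within a batch are dependent, but their law has a second description. The batches are independent, and each consists of $g$ distinct uniformly chosen classes, with a uniformly chosen frequency in each. By symmetry, the same law results if, for each batch, we split the $2^j$ classes at random into $g$ equal groups and draw one frequency uniformly from the union of the classes in each group. Conditionally on these splittings, the rows of $H'$ are independent and $\E\|H'v\|_2^2=\|U_kv\|_2^2$.

\emph{Step 3: the sparse levels.} We apply Proposition \ref{prop:dev} to $H'$ on the levels $l>l_0$, conditionally on the splittings if $l_0\ge1$. Before doing so, multiply block $l$ of each row by $\vartheta_l^{-\beta}$ and block $l$ of $v''$ by $\vartheta_l^\beta$. This does not change $H'v''$. By \eqref{eq:coh}, we may take $b^2=C\kappa/m_k$ and $B^2=C\Lambda/m_k$. With $\ell=\log(C_0\kappa)$, inequality \eqref{eq:logs} gives
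\[
B^2\ell+b^2m'\ee^{-\ell}+b^2\log(\eps_k^{-1})\lesssim\frac{\log C_0}{C_0}.
\]
Take $\delta=1/2$ and $C_0$ large. Then, with probability at least $1-\eps_k$,
\[
\|U_kv''\|_2\le\sqrt2\,\|H'v''\|_2+\rho\sum_{l>l_0}\vartheta_l^\beta b_l(v)\quad\text{for all }v\in\C^M .
\]
Together with \eqref{eq:sub}, \eqref{eq:dense} and the triangle inequality, this proves \eqref{eq:local}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We begin with a deterministic estimate. For $v\in\C^M$ put $X(v)=\sum_{l\le r}\|v_{[l]}\|_2$. Since $v_{[l]}=\sum_{k\ge1}(\Pi_kU\Pi_l)^*\Pi_kUv$, estimate \eqref{eq:block} gives
\[
X(v)\lesssim\sum_{k<r}\|\Pi_kUv\|_2+\sum_{k\ge r}2^{-(k-r)/2}\|\Pi_kUv\|_2\lesssim\sum_{k<r}\|U_kv\|_2+\|v\|_2 .
\]
By \eqref{eq:bal}, there is therefore a constant $C_1=C_1(\nu,\theta)$ with
\begin{equation}\label{eq:besov}
X(v)\le C_1\sum_{k=1}^r\|U_kv\|_2 .
\end{equation}
Let $C_2=\sum_{i\in\Z}2^{-\beta|i|}$, and choose $\rho$ so that $\rho C_2=\min\{\sqrt\theta/13,\ 1/(5C_1)\}$. We work on the event of Lemma \ref{lem:local}. Observe that
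\[
\Bigl(\sum_lb_l(v)^2\Bigr)^{1/2}\le\|v\|_{\s}+\|v\|_2,\qquad\sum_lb_l(v)\le\|v\|_{1,\bom}+X(v).
\]

Take the $\ell^2$ norm of \eqref{eq:local} over $k$. By \eqref{eq:bal} and Young's convolution inequality,
\[
\sqrt\theta\,\|v\|_2\le4\|Hv\|_2+\frac{\sqrt\theta}{13}\bigl(\|v\|_{\s}+\|v\|_2\bigr).
\]
This implies \eqref{eq:re}, so (ii) follows from Lemma \ref{lem:iter}. If $v$ is a difference of two elements of $\Sigma_{\s,\M}$, then $\|v\|_{\s}\le\sqrt2\|v\|_2$. Hence \eqref{eq:re} also gives (iii).

Next, sum \eqref{eq:local} over $k$ and use \eqref{eq:besov}. This gives $X(v)\le4C_1\sum_k\|H_kv\|_2+\frac15(\|v\|_{1,\bom}+X(v))$, that is,
\begin{equation}\label{eq:l1}
X(v)\le\tfrac14\|v\|_{1,\bom}+5C_1\sum_k\|H_kv\|_2,\qquad v\in\C^M .
\end{equation}
Now let $v\in\C^K$. By \eqref{eq:size}, the entries of $UP_M^\perp$ are $O(M^{-1/2})$, so
\[
\sum_k\|H_kP_M^\perp v\|_2\lesssim\sum_k\sqrt{\Delta_k/M}\,\|P_M^\perp v\|_1\lesssim\|P_M^\perp v\|_1 .
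\]
Also $\sum_k\|H_kv\|_2\le\sqrt r\,\|Hv\|_2$. Applying \eqref{eq:l1} to $P_Mv$ gives \eqref{eq:nsp} with $\gamma=5C_1\sqrt r$, provided that $\omega_{r+1}\ge C_0$ and $C_0$ is large. Since $\omega_{r+1}\ge1$, we then have $\|v\|_2\le\mathcal R(v)+\|v\|_{1,\bom}$. Part (i) follows from Lemma \ref{lem:bp}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We adapt the second moment argument of \cite{BLLMR}, which finds a subspace missed by a random set. Counting graphs of affine maps gives a version with no restriction on the parameters.

\begin{lemma}\label{lem:flat}
There is an absolute constant $c_0>0$ with the following property. Let $1\le d\le J$, $0<\eps\le1/2$ and
\[
m\le c_02^d\bigl(d(J-d+1)+\log(\eps^{-1})\bigr).
\]
Then, with probability greater than $4\eps/3$, some affine subspace of codimension $d$ in $\F_2^J$ contains none of $m$ independent uniform points.
\end{lemma}

\begin{proof}
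Put $p=2^{-d}$ and $d'=J-d$. If $pm\le2c_0\log(\eps^{-1})$ and $c_0$ is small, a fixed subspace is missed with probability $(1-p)^m\ge4^{-pm}\ge\eps^{1/4}>4\eps/3$.

Otherwise $pm\le2c_0d(d'+1)$. Let $Z$ count the affine maps $\F_2^{d'}\to\F_2^d$ whose graphs are missed. If two maps agree on a fraction $\zeta$ of their domain, both graphs are missed with probability $(1-2p+p\zeta)^m$. The ratio of this to $(1-p)^{2m}$ is
\[
\Bigl(1+\frac{p(\zeta-p)}{(1-p)^2}\Bigr)^m .
\]
It is at most $1$ if $\zeta\le p$, and is always at most $\exp(4pm\zeta)$. The values of $\zeta$ that exceed $p$ are $2^{-i}$ with $0\le i\le\min\{d',d-1\}$.

There are at most $4\cdot2^{i(d'-i+1)}$ affine subspaces of codimension $i$ in $\F_2^{d'}$. Two independent uniform affine maps agree on a given one with probability $2^{-d(d'-i+1)}$. The proportion of pairs with $\zeta=2^{-i}$ is thus at most $4\cdot2^{-E_i}$, where $E_i=(d-i)(d'-i+1)$. These are distinct positive integers. Moreover $d(d'+1)\le(1+i)^2E_i$ and $(1+i)^22^{-i}\le9/4$, so $4pm2^{-i}\le18c_0E_i$. For small $c_0$ we obtain
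\[
\frac{\E Z^2}{(\E Z)^2}\le1+4\sum_{E\ge1}2^{-E}\bigl(\ee^{18c_0E}-1\bigr)\le\frac43 .
\]
Hence $\mathbb P(Z>0)\ge3/4>4\eps/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $l$. Put $j=J_0+l-1$, $a=\lceil\log_2(2\nu+1)\rceil$ and $J=j-a$, so that $n_l\le2^{J+a+1}$. If $J\le0$, then $h_l\lesssim1\le m_l$ and we are done. Assume $J\ge1$, and let $d=\min\{J,\lfloor\log_2(2s_l)\rfloor\}$. Then $2^{d-1}\le s_l\le2^{d+a+1}$, which gives
\begin{equation}\label{eq:hd}
h_l\lesssim2^d\bigl(d(J-d+1)+\log(\eps^{-1})\bigr).
\end{equation}

The wavelet $\psi_{j,\nu}$ is supported in $[0,2^{-J})$. Its translates $\psi_{j,\nu+2^at}$, $0\le t<2^J$, are interior basis functions of level $l$. For $f=\sum_tv_t\psi_{j,\nu+2^at}$, identity \eqref{eq:char} gives
\begin{equation}\label{eq:factor}
\langle f,w_n\rangle=\langle\psi_{j,\nu},w_n\rangle\sum_tv_t(-1)^{\pi_J(n)\cdot t}.
\end{equation}
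The first factor vanishes for $n<2^J$, because $w_n$ is then constant on $[0,2^{-J})$. So all samples of $f$ from levels with $N_k\le2^J$ are zero. In every other level both $N_{k-1}$ and $N_k$ are multiples of $2^J$, so the class $\pi_J(n)$ of a random draw is uniform on $\F_2^J$.

Let $\mathcal K=\{k:|k-l|\le D,\ N_k>2^J\}$, and suppose that $\sum_{|k-l|\le D}m_k<ch_l$. If $c$ is small, no level in $\mathcal K$ is saturated, since otherwise $m_k\ge2^J\gtrsim h_l$. By \eqref{eq:hd} and Lemma \ref{lem:flat}, with probability greater than $4\eps/3$ the classes of the draws from the levels in $\mathcal K$ miss an affine subspace $V$ of codimension $d$.

On this event, choose $V$ as a function of those draws, and let $v_t$ be proportional to $\sum_{\pi\in V}(-1)^{\pi\cdot t}$. Regard $v$ as the coefficient vector of $f$, normalized so that $\|v\|_2=1$. It has $2^d\le2s_l$ nonzero entries, all in level $l$, so it is a difference of two elements of $\Sigma_{\s,\M}$. The sum in \eqref{eq:factor} vanishes unless $\pi_J(n)\in V$. Therefore $H_kv=0$ whenever $|k-l|\le D$.

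The remaining levels are independent of the draws that determine $v$. Conditionally on those draws, Proposition \ref{prop:coh} gives
\[
\E\|Hv\|_2^2=\sum_{|k-l|>D}\|U_kv\|_2^2\le C2^{-D},
\]
where $C=C(\nu)$. Choose $D$ so that $4C2^{-D}<\Gamma^{-2}$. By Markov's inequality, $\Gamma\|Hv\|_2<1$ with conditional probability at least $3/4$. So $H$ fails to be $\Gamma$-stable with probability greater than $\eps$, a contradiction.
\end{proof}

\end{document}
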